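\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ld}{L_1[0,1]^d}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\chain}[2]{\mathbb{C}(#1,#2)}
\newcommand{\tD}{\tilde{\Delta}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof for a weak greedy algorithm]{A Short Proof of the Convergence of a Weak Greedy Algorithm for the Multivariate Haar Basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dilworth, Gogyan and Kutzarova that their weak thresholding greedy algorithms for the Haar basis of $\Ld$ converge and have uniformly bounded approximants. The bound obtained is of order $2^{d/2}$ in the dimension, which is optimal for these algorithms.
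\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a Banach space with a semi-normalized Schauder basis $(\psi_n)$. The \textit{Thresholding Greedy Algorithm} approximates $f=\sum c_n(f)\psi_n$ by adding up its terms in order of decreasing $|c_n(f)|$. Following Konyagin and Temlyakov \cite{KT}, one calls the basis \textit{quasi-greedy} if the resulting approximants are bounded in norm by a fixed multiple of $\|f\|$. By a theorem of Wojtaszczyk \cite{W}, this happens exactly when they converge to $f$ for every $f$. A \textit{weak} thresholding greedy algorithm with parameter $t\in(0,1)$ has more freedom: it may take any remaining term whose coefficient is, in modulus, at least $t$ times the largest remaining one.

The normalized Haar basis of $L_1[0,1]$ fails to be quasi-greedy \cite{DKW}. Gogyan \cite{G} showed that the freedom of a weak algorithm can be used to restore convergence, and Dilworth, Gogyan and Kutzarova \cite{DGK} constructed convergent weak algorithms for $\Ld$ in every dimension. Their proof has two main parts. A count of the boundary cubes of the selected set allows the coefficients on those cubes to be discarded. The function is then repeatedly symmetrized, and the symmetrized function is estimated by induction. The later paper \cite{DGKS} gives a self-contained account of the same two-part method for $d=1$.

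Our purpose is to prove the theorem of \cite{DGK} by a shorter route, which needs no symmetrization and treats all dimensions at once. We decompose $f$ according to its mass, instead of decomposing the selected set. Let $M$ be the size of the largest remaining coefficient, and let $\eps$ be a small multiple of $M$. The cubes on which $|f|$ has integral at least $\eps$ can be divided into $O(\|f\|/\eps)$ chains, along each of which the coefficients of $f$ have almost the same modulus. The algorithm can remove only an initial and a final segment of such a chain. What is left is a single segment, and it contributes $O(M)$ to the norm of the residual. Summing over the chains gives the theorem.

Three ingredients have earlier sources. The division into chains is a variant of the partition into dyadic rings used by Cohen, DeVore, Petrushev and Xu \cite{CDPX} for Haar approximation of functions of bounded variation. The principle that the moduli of the coefficients cannot vary along a chain without a cost in $L_1$ norm is central to \cite[Section~3]{DGK} and \cite{DGKS}. The deduction of convergence from boundedness follows \cite{W} and \cite{DGK}. We prove each of these in the form needed here.

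Section~\ref{sec:alg} contains the definitions and the statement of the Main Theorem. The first key lemma, in Section~\ref{sec:chains}, provides the chains. The second, in Section~\ref{sec:step}, estimates the residual on one chain. In Section~\ref{sec:main} we combine the two and discuss the dependence on $d$.

\section{The Haar System, the Algorithms, and the Main Theorem}\label{sec:alg}

Let $Q:=[0,1)^d$, with Lebesgue measure $\mu$. We write $\|f\|_E:=\int_E|f|$ and $\|f\|:=\|f\|_Q$. A \textit{cube} is a half-open dyadic subcube of $Q$, possibly $Q$ itself. Bisecting the sides of a cube produces its $2^d$ \textit{immediate successors}, of which it is the \textit{father}. For cubes $J\subseteq I$, the \textit{chain} $\chain{I}{J}$ consists of all cubes $K$ with $J\subseteq K\subseteq I$.

For a dyadic interval $L$ with left half $L'$ and right half $L''$, put $r_L^{(0)}:=\chi_L/|L|$ and $r_L^{(1)}:=(\chi_{L'}-\chi_{L''})/|L|$. The Haar functions and coefficients at a cube $I=I_1\times\dots\times I_d$ are
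\[
h_I^{(j)}(x):=\prod_{i=1}^d r_{I_i}^{(e_i)}(x_i),\qquad
c_I^{(j)}(f):=\mu(I)\int_I f h_I^{(j)},
\]
where $1\le j\le 2^d-1$ has binary digits $e_1,\dots,e_d$. For $I=Q$ we also admit $j=0$, which gives the constant function. Since $|h_I^{(j)}|=\chi_I/\mu(I)$, we have
\begin{equation}\label{eq:coef}
|c_I^{(j)}(f)|\le\|f\|_I .
\end{equation}
By absolute continuity of the integral, only finitely many cubes satisfy $\|f\|_I\ge\eps$ for a given $\eps>0$. In particular, only finitely many coefficients have modulus at least $\eps$.

We now recall the two algorithms of \cite{DGK}. Fix $0<t<s<1$ and a linear order on the cubes. (The order is lexicographic in \cite{DGK}, but any order will do.) Start with $G_0:=0$ and $R_0:=f$. At step $k\ge1$ put
\[
b_k(I):=\max_j|c_I^{(j)}(R_{k-1})|,\qquad M_k:=\max_I b_k(I).
\]
If $M_k=0$, then $R_{k-1}=0$; the algorithm stops, and $G_m:=f$ for $m\ge k$. Otherwise it proceeds as follows.
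\begin{itemize}
\item[1)] Let $\Delta_k$ be the first cube with $b_k(\Delta_k)=M_k$.
\item[2)] Let $\tD_k\supseteq\Delta_k$ be the largest cube such that $b_k\ge sM_k$ throughout $\chain{\tD_k}{\Delta_k}$.
\item[3)] Let $\theta_k:=(t/s)b_k(\tD_k)$ in the first algorithm, and $\theta_k:=tM_k$ in the second. Among the coefficients of $R_{k-1}$ at $\tD_k$ with modulus at least $\theta_k$, select one of \textit{smallest} modulus, resolving ties in any way.
\item[4)] Add the corresponding term to $G_{k-1}$ to obtain $G_k=G_k^{s,t}(f)$, and put $R_k:=f-G_k$.
\end{itemize}
Each coefficient of $R_k$ is either zero or the corresponding coefficient of $f$, the sequence $(M_k)$ is nonincreasing, and in both algorithms
\begin{equation}\label{eq:theta}
tM_k\le\theta_k\le (t/s)\,b_k(\tD_k).
\end{equation}

\begin{remark}
The description in \cite{DGK} does not mention the constant term. Here it competes with the other terms at $Q$. If one prefers to put it into the approximant at the outset, it suffices to apply the theorem below to $f-\int_Q f$, since a zero coefficient has no effect on any step.
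\end{remark}

\begin{maintheorem}
Let $d\ge1$, $0<t<s<1$ and $\delta:=\min\{s(1-s),\,s-t\}$. For either algorithm and every $f\in\Ld$, we have $G_m^{s,t}(f)\to f$ in norm, and
\begin{equation}\label{eq:main}
\|G_m^{s,t}(f)\|\le\frac{12\cdot2^{d/2}}{\delta}\,\|f\|\qquad(m\ge1).
\end{equation}
\end{maintheorem}

\section{Trees, Chains, and the First Key Lemma}\label{sec:chains}

For a finite set $\cS$ of cubes, let
\[
P_{\cS}f:=\sum_{I\in\cS}\sum_j c_I^{(j)}(f)h_I^{(j)}.
\]
A \textit{tree} is a finite set of cubes which contains the father of each of its members other than $Q$. If $\cT$ is a nonempty tree, then $P_{\cT}$ is the conditional expectation that averages over the maximal cubes not belonging to $\cT$. Every chain is the difference of two nested trees, the smaller one possibly empty. Hence
\begin{equation}\label{eq:proj}
\|P_{\cT}\|\le1\ \text{ for a tree }\cT,\qquad \|P_{\cC}\|\le2\ \text{ for a chain }\cC.
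\end{equation}
For a single cube, orthogonality and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:single}
\|P_{\{I\}}f\|\le\Bigl(\sum_j|c_I^{(j)}(f)|^2\Bigr)^{1/2}\le2^{d/2}\max_j|c_I^{(j)}(f)|.
\end{equation}

Given $f$ and $\eps>0$, call a chain $\chain{I}{J}$ \textit{$\eps$-thin} if $\|f\|_{I\setminus J}<\eps$. Any chain contained in an $\eps$-thin chain is $\eps$-thin.

\begin{lemma}\label{lem:partition}
Let $0<\eps\le\|f\|$. The tree $\cT:=\{I\colon\|f\|_I\ge\eps\}$ can be partitioned into at most $2\|f\|/\eps-1$ chains, each of which is $\eps$-thin.
\end{lemma}

\begin{proof}
Put $\ell(I):=\lfloor\|f\|_I/\eps\rfloor$. We show by induction on $\ell(I)\ge1$ that the cubes of $\cT$ contained in $I$ can be partitioned into at most $2\ell(I)-1$ such chains. The lemma is the case $I=Q$.

Choose a minimal cube $J\subseteq I$ with $\ell(J)=\ell(I)$. Then $\|f\|_{I\setminus J}<\eps$, so $\chain{I}{J}$ is $\eps$-thin and $I\setminus J$ contains no cube of $\cT$. The remaining cubes of $\cT$ in $I$ therefore lie in those immediate successors $J_1,\dots,J_r$ of $J$ which belong to $\cT$. We have $\ell(J_i)<\ell(I)$ by minimality, and $\sum_i\ell(J_i)\le\ell(I)$ by disjointness. By induction, the number of chains needed is at most
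\[
1+\sum_{i=1}^r\bigl(2\ell(J_i)-1\bigr)\le2\ell(I)-1.
\]
The last inequality is clear for $r=0$, follows from $\ell(J_1)<\ell(I)$ for $r=1$, and follows from $\sum_i\ell(J_i)\le\ell(I)$ for $r\ge2$.
\end{proof}

\section{The Greedy Step and the Second Key Lemma}\label{sec:step}

We first compare two consecutive steps.

\begin{lemma}\label{lem:step}
Suppose that steps $k$ and $k+1$ are both performed.
\begin{itemize}
\item[a)] If $\tD_k\ne\Delta_k$, then $\Delta_{k+1}=\Delta_k$, and $\tD_{k+1}$ is either $\tD_k$ or its immediate successor containing $\Delta_k$.
\item[b)] If $\tD_{k+1}\ne\tD_k$, then $b_{k+1}(\tD_k)<(t/s)\,b_k(\tD_k)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $b_{k+1}\le b_k$, with equality at every cube except possibly $\tD_k$. In case a) it follows that $M_{k+1}=M_k$ and $\Delta_{k+1}=\Delta_k$. The cubes of $\chain{\tD_k}{\Delta_k}$ other than $\tD_k$ still pass the test in 2), and the father of $\tD_k$, if there is one, still fails it. This proves a).

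In case b) we must have $b_{k+1}(\tD_k)<b_k(\tD_k)$, because $b_k$ determines $\tD_k$. So the selected coefficient was strictly larger in modulus than all the others at $\tD_k$. It was also the smallest to reach $\theta_k$. Hence the others have modulus less than $\theta_k$, and \eqref{eq:theta} gives b).
\end{proof}

\begin{lemma}\label{lem:key}
Suppose that step $m$ is performed, and put $M:=M_m$ and $\eps:=\delta M/2$. Let $\chain{I}{J}$ be $\eps$-thin, let $\cC:=\chain{I}{J}\setminus\{J\}$, and assume that $\tD_m\notin\cC$. Then
\[
\|P_{\cC}R_m\|\le\tfrac52M .
\]
\end{lemma}

\begin{proof}
Put $A:=|\int_Jf|+\eps$. Let $g$ be equal to $f$ on $I\setminus J$, to the mean value of $f$ over $J$ on $J$, and to zero outside $I$. Then $\|g\|<A$. If $K\subseteq I$ and $K\not\subseteq J$, the Haar functions at $K$ are constant on $J$, so $f$ and $g$ have the same coefficients at $K$. Thus, by \eqref{eq:coef},
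\begin{equation}\label{eq:upper}
|c_K^{(j)}(f)|<A\qquad(K\subseteq I,\ K\not\subseteq J).
\end{equation}
If $K\in\cC$, the constant value of $\mu(K)h_K^{(j)}$ on $J$ is $\pm1$, and so
\begin{equation}\label{eq:lower}
|c_K^{(j)}(f)|\ge\Bigl|\int_Jf\Bigr|-\|f\|_{I\setminus J}>A-2\eps\qquad(K\in\cC).
\end{equation}

Call a cube \textit{visited} if it equals $\tD_k$ for some $k\le m$, and let $\cU$ be the set of unvisited cubes in $\cC$. We claim that
\begin{equation}\label{eq:claim}
P_{\cC}R_m=P_{\cU}f,\quad\text{and $\cU$ is empty or a chain.}
\end{equation}
This is clear if $\cU=\cC$. Otherwise some $\tD_k$ with $k\le m$ lies in $\cC$, so that $A>b_k(\tD_k)\ge sM$. Then $2\eps=\delta M<\delta A/s$, and \eqref{eq:lower} yields
\begin{equation}\label{eq:flat}
|c_K^{(j)}(f)|>\max\{s,\,t/s\}\,A\qquad(K\in\cC).
\end{equation}

Let $K\in\cC$ be visited, and let $k\le m$ be the last step with $\tD_k=K$. Since $\tD_m\notin\cC$, we have $k<m$. Lemma~\ref{lem:step}\,b) and \eqref{eq:upper} give $b_{k+1}(K)<(t/s)A$. By \eqref{eq:flat}, every coefficient at $K$ has therefore been removed. This proves the identity in \eqref{eq:claim}.

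Next suppose that $K=\tD_k\in\cC$, with $k\le m$, has its father $F$ in $\cU$. By \eqref{eq:flat} and the maximality of $\tD_k$,
\[
sA<b_k(F)<sM_k .
\]
Hence $M_k>A$, and since $\Delta_k\subseteq I$, \eqref{eq:upper} forces $\Delta_k\subseteq J$. Now apply Lemma~\ref{lem:step}\,a) for $n=k,k+1,\dots$. As long as $\tD_n$ remains in $\cC$, we have $\Delta_n=\Delta_k$, and $\tD_{n+1}$ is either $\tD_n$ or the next smaller cube of $\chain{K}{J}$. Since $\tD_m\notin\cC$, every cube of $\cC$ contained in $K$ is visited. Thus no visited cube lies between two cubes of $\cU$, which completes the proof of \eqref{eq:claim}.

If $\cU$ is empty, we are done. If not, the coefficients of $f$ at a cube of $\cU$ are still present at step $m$, so $A-2\eps<M$ by \eqref{eq:lower}. Using \eqref{eq:proj} and $\delta\le1/4$, we obtain
\[
\|P_{\cC}R_m\|=\|P_{\cU}g\|\le2A<2(1+\delta)M\le\tfrac52M. \qedhere
\]
\end{proof}

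\section{Main Results}\label{sec:main}

\begin{proof}[Proof of the Main Theorem]
We begin with \eqref{eq:main}. We may assume that step $m$ is performed, since otherwise $G_m=f$. Put $M:=M_m$, $\eps:=\delta M/2$ and $\cT:=\{I\colon\|f\|_I\ge\eps\}$. For $k\le m$, \eqref{eq:coef} gives $\|f\|_{\tD_k}\ge sM\ge\eps$, so $\tD_k\in\cT$. Therefore
\[
G_m=P_{\cT}G_m=P_{\cT}f-P_{\cT}R_m .
\]
Partition $\cT$ as in Lemma~\ref{lem:partition}. If necessary, cut the chain containing $\tD_m$ in two, so that $\tD_m$ is the smallest cube of its chain. There are now at most $2\|f\|/\eps=4\|f\|/(\delta M)$ chains. On each of them apply \eqref{eq:single} to $R_m$ at the smallest cube, and Lemma~\ref{lem:key} to the other cubes. Together with \eqref{eq:proj}, this gives
\[
\|G_m\|\le\|f\|+\frac{4\|f\|}{\delta M}\Bigl(2^{d/2}+\frac52\Bigr)M\le C\|f\|,
\qquad C:=\frac{12\cdot2^{d/2}}{\delta},
\]
because $\delta+10<8\sqrt2$.

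To prove convergence, we may assume that the algorithm never stops. Step $k$ selects a new coefficient of $f$ of modulus at least $tM_k$, so $M_k\to0$. Let $\cT_n$ be the tree of all cubes of side length greater than $2^{-n}$, and put $f_n:=f-P_{\cT_n}f$.

A step with $\tD_k\in\cT_n$ does not change the coefficients outside $\cT_n$. If $\tD_k\notin\cT_n$, then the whole of $\chain{\tD_k}{\Delta_k}$ lies outside $\cT_n$, and deleting the coefficients of $R_{k-1}$ on $\cT_n$ changes none of $M_k$, $\Delta_k$, $\tD_k$ and $\theta_k$. By induction, the steps of this second kind, taken in order, are the steps of the same algorithm applied to $f_n$. So $R_m-P_{\cT_n}R_m$ is a residual of $f_n$, and \eqref{eq:main} gives
\[
\|R_m\|\le\|P_{\cT_n}R_m\|+(1+C)\|f_n\|.
\]
For fixed $n$, the first term tends to zero as $m\to\infty$, since $\cT_n$ is finite and $M_m\to0$. The second tends to zero as $n\to\infty$, since the dyadic averages of $f$ converge to $f$ in $L_1$. Hence $R_m\to0$.
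\end{proof}

The corresponding corollary in \cite[Section~7]{DGK} has a constant of order $2^d$ in place of our $2^{d/2}$.

\begin{corollary}
For each $0<t<1$, the Haar basis of $\Ld$ admits a convergent weak thresholding greedy algorithm with parameter $t$ whose approximants satisfy
\[
\|G_m(f)\|\le\frac{48\cdot2^{d/2}}{1-t}\,\|f\|.
\]
\end{corollary}

\begin{proof}
By \eqref{eq:theta}, both algorithms are weak thresholding algorithms with parameter $t$. Take $s=(1+t)/2$, for which $\delta\ge(1-t)/4$.
\end{proof}

\begin{remark}
The order $2^{d/2}$ in \eqref{eq:main} cannot be lowered. For $B\subseteq\{0,\dots,2^d-1\}$ put $w_B:=\sum_{j\in B}h_Q^{(j)}$. The sum over all $j$ is $w:=2^d\chi_{[0,1/2)^d}$, which has norm $1$. By Khinchine's inequality, the average of $\|w_B-w_{B^c}\|$ over all $B$ is at least an absolute constant times $2^{d/2}$. So some $B$ satisfies $\|w_B\|\ge c\,2^{d/2}$, with $c>0$ absolute. Let $f:=w-\eta w_B$, where $0<\eta<1-t/s$. Then $\theta_k\le t/s<1-\eta$ at every step, so both algorithms select the terms indexed by $B$ first, and $G_{|B|}^{s,t}(f)=(1-\eta)w_B$. As $\eta\to0$, the ratio $\|G_{|B|}^{s,t}(f)\|/\|f\|$ tends to $\|w_B\|$.
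\end{remark}

\begin{thebibliography}{9}

\bibitem{CDPX} A. Cohen, R. DeVore, P. Petrushev and H. Xu, \textit{Nonlinear approximation and the space $BV(\mathbb{R}^2)$}, Amer. J. Math. \textbf{121} (1999), 587--628.

\bibitem{DGK} S. J. Dilworth, S. Gogyan and D. Kutzarova, \textit{On the convergence of a weak greedy algorithm for the multivariate Haar basis}, arXiv:1209.1378 (2012).

\bibitem{DGKS} S. J. Dilworth, S. Gogyan, D. Kutzarova and Th. Schlumprecht, \textit{On the boundedness of threshold operators in $L_1[0,1]$ with respect to the Haar basis}, arXiv:1603.05732 (2016).

\bibitem{DKW} S. J. Dilworth, D. Kutzarova and P. Wojtaszczyk, \textit{On approximate $\ell_1$ systems in Banach spaces}, J. Approx. Theory \textbf{114} (2002), 214--241.

\bibitem{G} S. Gogyan, \textit{On convergence of weak thresholding greedy algorithm in $L^1(0,1)$}, J. Approx. Theory \textbf{161} (2009), 49--64.

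\bibitem{KT} S. V. Konyagin and V. N. Temlyakov, \textit{A remark on greedy approximation in Banach spaces}, East J. Approx. \textbf{5} (1999), 365--379.

\bibitem{W} P. Wojtaszczyk, \textit{Greedy algorithm for general biorthogonal systems}, J. Approx. Theory \textbf{107} (2000), 293--314.

\end{thebibliography}

\end{document}
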